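\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\RM}{\mathbb{R}}
\newcommand{\n}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Einstein Conformal Products and Nearly K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Einstein metrics which are locally of the form
$e^{2u}g_1+e^{2v}g_2$, where $u$ and $v$ are arbitrary functions on a
product. If both factors have dimension at least $2$, we prove that such a
metric is locally conformal to a Riemannian product along the given
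splitting. We also describe the case of a one-dimensional factor. It follows
that a compact Einstein manifold with a conformal product structure is
covered by a warped product, with no further hypothesis. Finally we show,
without assuming completeness, that a strict nearly K\"ahler $6$-manifold
with such a structure has constant curvature or is locally a sine-cone over
a Sasaki-Einstein manifold.
\end{abstract}

\maketitle

\section{Introduction}

Moroianu and Ornea \cite{mo} determined the cylinders over compact manifolds
which are conformal to Einstein manifolds of positive scalar curvature. They
deduced that the cylinder over a compact $5$-manifold is conformal to a
strict nearly K\"ahler manifold exactly when its base is Sasaki-Einstein.
Their first result was extended to all Riemannian products, in a local form,
by Cleyton \cite{cl} and by K\"uhnel and Rademacher \cite{kr}.

Recent work concerns the larger class of \emph{conformal products}
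\cite{bm}. Here each factor has its own conformal factor, so that locally
$g=e^{2u}g_1+e^{2v}g_2$. Moroianu and Pilca \cite{mp1,mp2} asked which
compact Einstein manifolds are of this kind. They gave the answer when one
of the two components of the Lee form is closed. Jiang \cite{ji} treated
metrics of constant curvature. Lee \cite{le} treated Einstein metrics with
two $2$-dimensional factors, and left open whether in higher dimensions
there are Einstein conformal products with non-closed Lee form and no
one-dimensional factor.

We answer both questions in all dimensions. Theorem \ref{closed} says that
the Lee form is closed as soon as both factors have dimension at least $2$.
The statement is local, and reduces these Einstein metrics to those of
\cite{kr}. It is false for a one-dimensional factor. In that case Theorem
\ref{rankone} shows that, unless the curvature is constant, the structure is
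obtained on a dense open set from a totally geodesic foliation of one factor
of a conformally Einstein Riemannian product. In Theorem \ref{compact} we
remove the extra hypothesis from the theorem of Moroianu and Pilca. As in
the papers above, we do not classify the Einstein warped products
themselves.

Section \ref{nk} returns to nearly K\"ahler geometry. We show there that the
main theorem of \cite{mo} needs neither compactness, nor a one-dimensional
factor, nor a common conformal factor: apart from metrics of constant
curvature, only sine-cones occur (see Theorem \ref{sine}). This answers the
nearly K\"ahler part of a question raised in \cite{cl}.

\section{Basics on conformal products}

All manifolds are smooth and connected. A \emph{conformal product structure}
on a Riemannian manifold $(M^n,g)$, $n\ge3$, is an orthogonal splitting
$TM=T_1\oplus T_2$, with summands of ranks $p,q\ge1$, which is locally
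tangent to a product $M_1\times M_2$ on which
\begin{equation}\label{g}
g=e^{2u}g_1+e^{2v}g_2 .
\end{equation}
Here $g_i$ is a metric on $M_i$ and $u,v\in C^\infty(M_1\times M_2)$. It is
equivalent to ask that $T_1$ and $T_2$ be tangent to totally umbilical
foliations \cite{pr}, or that they be parallel for a Weyl connection
\cite{bm}. The \emph{rank} of the structure is $\min(p,q)$.

Write $d=d_1+d_2$ according to the splitting. The \emph{Lee form} is
$$\theta=\theta_1+\theta_2,\qquad \theta_1=-d_1v,\qquad\theta_2=-d_2u .$$
It is globally defined, being dual to the sum of the mean curvature vectors
of the two foliations. It is closed if and only if $u-v$ is locally the sum
of a function on $M_1$ and a function on $M_2$, that is, if and only if $g$
is locally conformal to a Riemannian product along $T_1\oplus T_2$.

We shall use two consequences of the curvature formulas for the metrics
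\eqref{g} (see \cite{pr,mp1}). For vector fields $X$ on $M_1$ and $Y$ on
$M_2$,
\begin{equation}\label{r12}
\Ric(X,Y)=(1-p)XY(u)+(1-q)XY(v)+(n-2)X(v)Y(u).
\end{equation}
Let $\equiv$ denote equality modulo multiples of the metric. Then
$\Ric|_{T_1}\equiv\widehat{\Ric}-qe^{-v}\widehat\n d_1e^v$, where the hats
refer to the metric $e^{2u}g_1$ of the leaf. In terms of $g_1$ this reads
\begin{equation}\label{r11}
\begin{split}
\Ric|_{T_1}\equiv\Ric^{g_1}&-(p-2)\big(\n^{g_1}d_1u-(d_1u)^2\big)\\
&-q\big(\n^{g_1}d_1v+(d_1v)^2-2\,d_1u\cdot d_1v\big).
\end{split}
\end{equation}
The symmetric formula holds on $T_2$. Trace-free parts of symmetric tensors
will be marked with the subscript $0$.

Einstein metrics are real analytic \cite[5.26]{be}, so their Weyl tensor is
either zero or non-zero on a dense open set. We also need the following
theorem of Tashiro.

\begin{proposition}[\cite{ta}]\label{tashiro}
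If a complete Riemannian manifold of dimension at least $2$ carries a
non-constant function $f$ with $(\n df)_0=0$ which has two critical points,
then it is conformal to a round sphere.
\end{proposition}

\section{Einstein conformal products of rank at least two}

This section contains the main local result. The case $p=q=2$ is in
\cite{le}, and so are the identities between differential forms in the first
step of the proof.

\begin{theorem}\label{closed}
The Lee form of a conformal product structure of rank at least $2$ on an
Einstein manifold is closed. Thus the metric is locally conformal to a
Riemannian product whose factors are tangent to $T_1$ and $T_2$.
\end{theorem}

\begin{proof}
Suppose that $d\theta$ vanishes nowhere on some product chart, which we
shrink whenever necessary. Put $P=p-1$ and $Q=q-1$. These are positive
integers with $P+Q=n-2$.

{\sc Step 1:} \emph{Reduction to two variables.} By \eqref{r12},
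\begin{equation}\label{forms}
Q\,d\theta_1-P\,d\theta_2=(n-2)\,\theta_1\wedge\theta_2 .
\end{equation}
If one $\theta_i$ vanished on an open set, the other would be closed there.
We may thus assume that neither has zeros. Differentiating \eqref{forms} and
separating bidegrees gives
$d\theta_1\wedge\theta_2=\theta_1\wedge d\theta_2=0$, and then \eqref{forms}
gives $\theta_i\wedge d\theta_i=0$. By the Frobenius theorem, $\theta_1$ and
$\theta_2$ are multiples of $dx$ and $dy$, for submersions $x:M_1\to\RM$ and
$y:M_2\to\RM$. Hence $\theta_1=-v_xdx$, and $d\theta_1\wedge\theta_2=0$
shows that $v_x$ is a function of $(x,y)$. After absorbing a function on
$M_2$ into $g_2$ we have $v=v(x,y)$. In the same way we arrange that
$u=u(x,y)$.

Now $v_xu_y\neq0$, and \eqref{r12} becomes $Pu_{xy}+Qv_{xy}=(P+Q)v_xu_y$. So
there is a function $\phi(x,y)$ such that
\begin{equation}\label{uv}
u_{xy}=A\,v_xu_y,\quad v_{xy}=B\,v_xu_y,\qquad
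A:=1+Q\phi,\quad B:=1-P\phi .
\end{equation}
Since $d\theta=(v_{xy}-u_{xy})\,dx\wedge dy$, the function $\phi$ has no
zeros. Exchanging the two factors changes $\phi$ into $-\phi$.

{\sc Step 2:} \emph{A first order system.} By \eqref{r11},
\begin{align*}
\Ric^{g_1}\equiv{}&\big((p-2)u_x+qv_x\big)\n^{g_1}dx\\
&+\big((p-2)(u_{xx}-u_x^2)+q(v_{xx}+v_x^2-2u_xv_x)\big)dx^2 .
\end{align*}
Set $w=(1-\phi)v_xu_y$, so that $(p-2)u_{xy}+qv_{xy}=(n-2)w$. We
differentiate with respect to $y$ and divide by $n-2$:
\begin{equation}\label{w}
w\,\n^{g_1}dx+\big(w_x-2u_xw-2q\phi\,v_x^2u_y\big)dx^2\equiv0 .
\end{equation}
As $p\ge2$, the tensor $dx^2$ is not a multiple of $g_1$. Hence $w$ cannot
vanish on an open set, and we may assume that $\phi\ne1$ everywhere. Then
$\n^{g_1}dx\equiv\mu\,dx^2$, where $\mu$ is both a function on $M_1$ and a
function of $(x,y)$, hence a function of $x$. Replacing $x$ by $\chi(x)$,
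with $\chi''+\mu\chi'=0$ and $\chi'\neq0$, we obtain $\n^{g_1}dx\equiv0$.
The coefficient of $dx^2$ in \eqref{w} must now vanish. In the same way we
assume that $\phi\ne-1$ and normalize $y$.

We introduce
\begin{gather*}
D_1=\frac1{v_x}\pa_x,\qquad D_2=\frac1{u_y}\pa_y,\\
S_1=2+\frac{v_{xx}-2u_xv_x}{v_x^2},\qquad
S_2=2+\frac{u_{yy}-2u_yv_y}{u_y^2},
\end{gather*}
and the following polynomials in $\phi$:
\begin{gather*}
U=(1+\phi)A,\qquad V=(1-\phi)B,\\
m_1=(P-1)A+2B,\qquad m_2=(Q-1)B+2A.
\end{gather*}
In the rest of the proof a prime means $d/d\phi$. The vanishing of the
coefficient of $dx^2$ in \eqref{w}, and its counterpart on $M_2$, read
\begin{equation}\label{s1}
D_1\phi=(1-\phi)S_1-U,\qquad D_2\phi=V-(1+\phi)S_2 .
\end{equation}
Differentiating the definition of $S_1$ with the help of \eqref{uv} gives
$$D_2S_1=-PD_1\phi+AB-2A-B(S_1-2).$$
By \eqref{s1} and symmetry,
\begin{equation}\label{s2}
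D_2S_1=V'S_1+m_1,\qquad D_1S_2=-U'S_2+m_2 .
\end{equation}
Equation \eqref{uv} also yields the commutation rule
\begin{equation}\label{com}
(D_1+A)D_2=(D_2+B)D_1 .
\end{equation}
When we apply it to $\phi$, the terms linear in $S_1$ and $S_2$ cancel, and
there remains
$$2S_1S_2=U'V-UV'+BU+AV-(1-\phi)m_1-(1+\phi)m_2 .$$
Since $U'=2A+Q-1$ and $V'=-2B-P+1$, this simplifies to
\begin{equation}\label{pi}
S_1S_2=\Pi:=AB-2(n-2)\phi^2 .
\end{equation}
The polynomial $\Pi$ has degree $2$ and leading coefficient $-N$, where
$N=PQ+2(n-2)>0$.

If $\phi$ were constant on an open set, \eqref{s1} would give $S_1S_2=AB$
there, contradicting \eqref{pi}. We may therefore assume that $d\phi\ne0$,
and that $\phi$ avoids any given finite set of values.

{\sc Step 3:} \emph{$S_1$ and $S_2$ are rational functions of $\phi$.} From
\eqref{s1}, \eqref{s2} and \eqref{pi} we get
\begin{equation}\label{log}
\begin{split}
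D_1\ln|S_1|&=\frac{(1-\phi)\Pi'-m_2}{\Pi}\,S_1+U'-\frac{U\Pi'}{\Pi},\\
D_2\ln|S_1|&=V'+\frac{m_1}{\Pi}\,S_2 .
\end{split}
\end{equation}
Put $\gamma_1=3-(2p-1)\phi$ and $\gamma_2=3+(2q-1)\phi$. Expanding the
numerators, one finds
\begin{align*}
G&:=\frac{V'\Pi-V\Pi'+Bm_2}{\Pi}=\frac{2(n-2)\phi\,\gamma_1}{\Pi},\\
H&:=\frac{U'\Pi-U\Pi'-Am_1}{\Pi}=\frac{2(n-2)\phi\,\gamma_2}{\Pi}.
\end{align*}
We apply \eqref{com} to $\ln|S_1|$, using \eqref{s1}, \eqref{s2} and
\eqref{log}, and replace $S_1S_2$ by $\Pi$ wherever it occurs. The result is
\begin{equation}\label{lin1}
(1-\phi)G'S_1+(1+\phi)H'S_2+E_1=0,
\end{equation}
for some $E_1\in\mathbb Q(\phi)$ whose expression will not be needed. As $G$
is not constant, \eqref{lin1} and \eqref{pi} give a non-trivial polynomial
relation between $\phi$ and $S_1$. Hence $d\phi\wedge dS_1=0$, that is,
$$D_1\phi\;D_2\ln|S_1|-D_2\phi\;D_1\ln|S_1|=0 .$$
By \eqref{s1}, \eqref{pi} and \eqref{log}, this is the relation
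\begin{equation}\label{lin2}
(1-\phi)GS_1+(1+\phi)HS_2+E_2=0,
\end{equation}
where
\begin{align*}
E_2&=(1-\phi)m_1-(1+\phi)m_2-(UV)'+(1-\phi^2)\Pi'+\frac{UV\Pi'}{\Pi}\\
&=-\frac{2(n-2)\phi}{\Pi}\Big((6-4\phi^2)\Pi-\phi(1-\phi^2)\Pi'\Big).
\end{align*}
The second equality follows from $UV=(1-\phi^2)AB$, from
$AB=\Pi+2(n-2)\phi^2$, and from
$$(1-\phi)m_1-(1+\phi)m_2+2\phi AB=-(1-\phi^2)(AB)'-4(n-2)\phi .$$

The quotient $G/H=\gamma_1/\gamma_2$ is not constant, so the determinant
$(1-\phi^2)(G'H-GH')$ of the linear system \eqref{lin1}, \eqref{lin2} is a
non-zero element of $\mathbb Q(\phi)$. Thus $S_1,S_2\in\mathbb Q(\phi)$.
Since the values of $\phi$ fill an interval, \eqref{pi} and \eqref{lin2} are
identities in this field.

{\sc Step 4:} \emph{A parity obstruction.} Let $F_1=\gamma_1(1-\phi)S_1$ and
$F_2=\gamma_2(1+\phi)S_2$. By \eqref{lin2} and \eqref{pi},
$$\begin{cases}
F_1+F_2=(6-4\phi^2)\Pi-\phi(1-\phi^2)\Pi',\\
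F_1F_2=\gamma_1\gamma_2(1-\phi^2)\Pi .
\end{cases}$$
The right hand sides belong to the ring $\mathbb Z[\phi]$, which is
integrally closed in $\mathbb Q(\phi)$. Hence $F_1,F_2\in\mathbb Z[\phi]$.
Their sum has leading term $2N\phi^4$, and their product has leading term
$-(2p-1)(2q-1)N\phi^6$. So one of them has leading term $2N\phi^4$, and the
other has leading term
$$-\tfrac12(2p-1)(2q-1)\,\phi^2 .$$
This coefficient is not an integer, a contradiction.
\end{proof}

\noindent{\bf Remark.} The proof only uses that
$\Ric=\lambda_1g|_{T_1}+\lambda_2g|_{T_2}$ for two functions
$\lambda_1,\lambda_2$. The weaker condition $\Ric(T_1,T_2)=0$ is not enough,
by an example in \cite{le}.

\section{Einstein conformal products of rank one}

A structure of rank one is the same thing as a foliation by totally
umbilical hypersurfaces. Its Lee form need not be closed. For instance, if
$g_F$ is Ricci-flat, then so is $(t+y)^2dt^2+(dy^2+g_F)$, and here
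$\theta=-dy/(t+y)$. This example comes from a foliation of a flat surface by
geodesics. The next theorem shows that such a construction is the general
one. For the analogous problem in four-dimensional Lorentzian geometry, see
Barnes \cite{bar}.

\begin{theorem}\label{rankone}
Let $(M^n,g)$ be an Einstein manifold of non-constant sectional curvature,
with a conformal product structure such that $p=1$. Then every point of a
dense open subset of $M$ has a neighbourhood conformal to a Riemannian
product $\Sigma\times F$, with factors of positive dimension, such that:
\begin{enumerate}
\item $\Sigma$ has dimension at most $2$ or has constant curvature;
\item the leaves of $T_2$ are the products with $F$ of the leaves of a
foliation of $\Sigma$ by totally geodesic hypersurfaces.
\end{enumerate}
Conversely, every foliation as in $(2)$ defines a conformal product
structure of rank one.
\end{theorem}

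\begin{proof}
The converse holds because umbilicity is conformally invariant. For the
direct statement it suffices to find one suitable open set inside any given
chart, so we may shrink the chart freely. Note that $q=n-1\ge3$. We write
$$g=\sigma^{-2}(L^2dt^2+h)\qquad\text{on }I\times M_2,$$
where $h$ is a metric on $M_2$, and we regard $\sigma$ and $L$ as families
$\sigma_t$, $L_t$ of positive functions on $M_2$. The triple $(h,\sigma,L)$
may be \emph{rescaled} to $(\omega^{-2}h,\sigma/\omega,L/\omega)$, for any
positive function $\omega$ on $M_2$. In this proof $\n$ is the Levi-Civita
connection of $h$, and
$$\cA(f):=\Big(\n df+\frac f{q-2}\Ric^h\Big)_0 .$$
For $f>0$, the tensor $(q-2)\cA(f)/f$ is the trace-free Ricci tensor of
$f^{-2}h$. Thus $\cA(\sigma)/\sigma$ and $\cA(L)/L$ are unchanged by
rescaling. Equation \eqref{r12} and the analogue of \eqref{r11} on $T_2$
become
\begin{equation}\label{one}
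\pa_t\sigma=k(t)L,\qquad \frac{\cA(L)}{L}=(q-1)\frac{\cA(\sigma)}{\sigma},
\end{equation}
where $k(t)$ is the mean curvature of the leaf $\{t\}\times M_2$. It follows
that $\sigma^{1-q}\cA(\sigma)$ does not depend on $t$. In other words,
\begin{equation}\label{Z}
\cA(\sigma_t)=\sigma_t^{\,q-1}Z
\end{equation}
for a fixed tensor $Z$ on $M_2$, which rescales to $\omega^{q-2}Z$. After
shrinking the chart we are in one of two cases.

{\sc Case 1:} \emph{$k$ or $Z$ vanishes identically.} (The argument in this
case is close to that of \cite{hpw}.) By \eqref{one}, $\cA(L_t)/L_t$ is
independent of $t$. We rescale so that $L_{t_0}=1$ for some $t_0$, and
obtain $\n dL_t=\nu_th$ for all $t$. We may assume that the gradients of the
$L_t$ span a distribution $\mathcal D$ of constant rank $j$, with a frame
$\n L_1,\dots,\n L_j$ chosen among them. From $d|dL_i|^2=2\nu_idL_i$ we get
$d\nu_i=-c_idL_i$ for some functions $c_i$, whence
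\begin{equation}\label{null}
R^h(X,Y)\n L_i=c_i\big(Y(L_i)X-X(L_i)Y\big).
\end{equation}
If $j\ge2$, the $c_i$ are all equal to one function $c$, which is constant
since $dc\wedge dL_i=0$ for each $i$.

If $j=q$, then $h$ has constant curvature $c$. For the metric $L^2dt^2+h$
the leaves are totally geodesic, and all planes containing $\pa_t$ have
curvature $-\nu/L$. Its Weyl tensor therefore vanishes, contrary to our
assumption. So $j<q$. If $j=0$ we take $\Sigma=I$ and $F=M_2$.

Let $0<j<q$. The distribution $\mathcal D$ is totally geodesic. Its
orthogonal complement is tangent to the common level sets of the $L_i$.
These are totally umbilical, with mean curvature vector $\eta$ given by
$dL_t(\eta)=-\nu_t$. As the $\nu_i$ are constant along them, $\eta$ is
parallel in the normal bundle. These conditions characterize warped products
locally \cite{hi}. Thus $h=h_B+w^2h_F$ on $B\times F$, where $w$ and the
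$L_t$ are functions on $B$, and $w\nu_t=\langle dw,dL_t\rangle$. Hence $g$
is conformal to the product of $(F,h_F)$ with
$$\Sigma=(I\times B,\ w^{-2}\hat g),\qquad \hat g=L^2dt^2+h_B,$$
and (2) holds.

If $j\ge2$, then \eqref{null} shows that $h_B$ has curvature $c$ and that
$\n^Bdw=-cw\,h_B$. The Hessian of $w$ for $\hat g$ is then
$-cw\,h_B+w\nu L\,dt^2$. The curvature operator of $\hat g$ is diagonal,
with eigenvalue $c$ on $\Lambda^2TB$ and $-\nu/L$ on $\pa_t\wedge TB$. By
the conformal change formula, $w^{-2}\hat g$ has constant curvature
$-cw^2-|dw|^2$. This proves (1).

{\sc Case 2:} \emph{$k$ and $Z$ have no zeros.} Here we exploit the
non-linearity of \eqref{Z}.

\begin{lemma}\label{inf}
However $I$ and $M_2$ are shrunk, the linear span $\cV$ of the functions
$\sigma_t$ is infinite-dimensional.
\end{lemma}

\noindent\emph{Proof of the lemma.} By \eqref{Z} there is a linear map
$\Lambda:\cV\to C^\infty(M_2)$ with $\cA(f)=\Lambda(f)Z$, and
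$\Lambda(\sigma_t)=\sigma_t^{\,q-1}$. Suppose that $\dim\cV=r<\infty$.
Choose points $y_1,\dots,y_r$ such that the evaluations at these points form
a basis of $\cV^*$. The numbers $z_i=\sigma_t(y_i)$ then satisfy a system
$$z_i^{\,q-1}=\sum_lc_{il}z_l,\qquad i=1,\dots,r,$$
whose coefficients do not depend on $t$. Since $q-1\ge2$, the quotient of
$\mathbb C[z_1,\dots,z_r]$ by these relations is finite-dimensional, so the
system has finitely many solutions. Hence $\sigma_t(y_i)$ is constant in
$t$, whereas $\pa_t\sigma=kL\ne0$. The lemma is proved.

\smallskip
We shall combine the lemma with a standard fact:
\begin{itemize}
\item[$(*)$] In dimension at least $2$, an equation which expresses
$(\n df)_0$ linearly in terms of $f$ and $df$ has a finite-dimensional space
of solutions.
\end{itemize}
Indeed, by the contracted Ricci identity, $(f,df,\tr\n df)$ is parallel for
a linear connection.

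Rescale so that $\sigma_{t_0}=1$. Then $h$ is the metric of a leaf, and it
has constant scalar curvature by the Gauss equation. So $Z=\Ric^h_0/(q-2)$
is divergence-free. Every $f\in\cV$ satisfies $\n df=\mu Z+\nu h$ for some
functions $\mu,\nu$. The Ricci identity expresses the $TM_2$-valued $2$-form
$d\mu\wedge Z+d\nu\wedge\mathrm{Id}$ linearly in terms of $df$ and $\mu$. In
an orthonormal basis with $Ze_l=Z_le_l$, the $e_l$-component of this form on
$(e_i,e_l)$, for $i\ne l$, is $e_i(\mu)Z_l+e_i(\nu)$. Suppose that at some
point $Z$ has no eigenvalue of multiplicity $q-1$. Then the form determines
$d\mu$ and $d\nu$ near that point, so $(f,df,\mu,\nu)$ is parallel for a
linear connection. This contradicts Lemma \ref{inf}. Therefore
$$Z=z\,(\zeta\otimes\zeta)_0$$
for a unit vector field $\zeta$ and a function $z$ without zeros.

Changing notation, we write $\n df=\mu\,\zeta\otimes\zeta+\nu h$ for
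$f\in\cV$. For $X\perp\zeta$, the component of $R^h(X,\zeta)\n f$ orthogonal
to $\zeta$ equals $\mu\n_X\zeta-\zeta(\nu)X$. If $\n\zeta|_{\zeta^\perp}$
failed to be a multiple of the identity at some point, then nearby $\mu$
would be a linear function of $df$, against $(*)$ and Lemma \ref{inf}. Thus
$\n_X\zeta=\kappa X$ for $X\perp\zeta$. The equation $\dv Z=0$ now gives
$$\vartheta:=\tfrac1q\,d\ln|z|=\n_\zeta\zeta-\kappa\zeta,$$
so $\n_X\zeta=-\vartheta(\zeta)X+\langle X,\zeta\rangle\vartheta$ for all
$X$. This says that the line field $\RM\zeta$ is parallel for the metric
$|z|^{2/q}h$. Rescaling by $\omega=|z|^{-1/q}$, we obtain
$$h=dy^2+h_F,\qquad Z=\pm(dy^2)_0,$$
where $(F,h_F)$ has dimension $q-1\ge2$.

Let $(q-1)(q-2)\tau$ be the scalar curvature of $F$. Equation \eqref{Z}
splits into
$$\begin{cases}
d_F\sigma_y=0,\\
\big(\n^Fd_F\sigma+\frac{\sigma}{q-2}\Ric^F\big)_0=0,\\
\sigma_{yy}-\frac1{q-1}\tr\n^Fd_F\sigma-\tau\sigma=\pm\sigma^{q-1}.
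\end{cases}$$
By the second equation, $(*)$ and Lemma \ref{inf}, the derivative $\sigma_y$
does not vanish identically. We may assume that it has no zeros. Applying
$d_F\pa_y$ to the third equation and dividing by $\sigma_y$, we get
$$-d\tau=\pm(q-1)(q-2)\,\sigma^{q-3}d_F\sigma .$$
If $q=3$, this shows that $d_F\sigma$ is independent of $t$. If $q>3$, one
more derivative in $y$ gives $d_F\sigma=0$. In both cases $L=\pa_t\sigma/k$
depends only on $(t,y)$. So $\sigma^2g$ is the product of $h_F$ with the
surface metric $L^2dt^2+dy^2$, for which the curves $t=\mathrm{const}$ are
geodesics.
\end{proof}

When the leaves are compact, the same equations give a version of
\cite[Theorem 2.1]{mo} with two independent conformal factors and no sign
condition.

\begin{proposition}
Let $(M_2,g_2)$ be compact, of dimension at least $3$, and not conformal to
a round sphere. Every Einstein metric $e^{2u}dt^2+e^{2v}g_2$ on
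$I\times M_2$ has the form $ds^2+w(s)^2h$, where $s=s(t)$ and $h$ is an
Einstein metric conformal to $g_2$.
\end{proposition}

\begin{proof}
Fix $t$ and rescale so that $\sigma_t=1$. By \eqref{one},
$(\n dL_t)_0=L_t\Ric^h_0$. As $\Ric^h_0$ is divergence-free, we get
$\int L_t|\Ric^h_0|^2=0$. So $h$ is Einstein, and $L_t$ is constant by
Proposition \ref{tashiro}. Hence $e^u=L/\sigma$ depends only on $t$, and so
does $\pa_tv=-ke^u$.
\end{proof}

\section{Compact Einstein conformal products}

The best result so far on compact manifolds of arbitrary dimension is the
following theorem of Moroianu and Pilca.

\begin{theorem}[{\cite[Theorem 1.1]{mp2}}]\label{mp}
Consider a conformal product structure on a compact Einstein manifold of
dimension at least $3$. If $\theta_1$ or $\theta_2$ is closed, then $\theta$
is exact and one of $\theta_1$, $\theta_2$ vanishes identically.
\end{theorem}

We now show that its hypothesis always holds.

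\begin{theorem}\label{compact}
Let $(M^n,g)$, $n\ge3$, be a compact manifold with $\Ric=\lambda g$,
carrying a conformal product structure. Then $\theta$ is exact and one of
$\theta_1$, $\theta_2$ vanishes identically. Thus the universal cover of
$(M,g)$ is a warped product whose factors are tangent to $T_1$ and $T_2$. If
$\lambda\le0$, then $\theta=0$ and the product is Riemannian. If the rank is
one, then $\lambda=0$.
\end{theorem}

\begin{proof}
{\sc Case 1:} \emph{The rank is one.} After passing to a double cover, $T_1$
is spanned by a unit vector field $\xi$. Write $\theta=k\xi+\theta_2$. Then
$$\n_X\xi=-kX+\langle X,\xi\rangle\theta,\qquad \dv\xi=-(n-1)k,$$
and the contracted Ricci identity gives, as in \cite[Section 3]{mp2},
\begin{equation}\label{dk}
(n-2)\,dk=(\lambda-\dv\theta)\,\xi .
\end{equation}
Evaluating on $\xi$ and integrating, we find
$\lambda\operatorname{vol}(M)=(n-1)(n-2)\int_Mk^2$.

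Suppose that $\lambda>0$. (This can also be excluded by the theorem of
\cite{bko} on foliations with leaves of constant mean curvature.) Since
$\int_Mk=0$, the function $k$ is not constant. If $\dv_2$ denotes the
divergence along the leaves of $T_2$, then \eqref{dk} yields
$$(n-1)\,\xi(k)=\lambda+(n-1)k^2+|\theta_2|^2-\dv_2\theta_2 .$$
By \eqref{dk}, a regular level set of $k$ is a union of compact leaves.
Integrating over one of them, we see that it contains a point where
$\xi(k)\ge\lambda/(n-1)$. By Sard's theorem we can let the level tend to
$\max k$. In the limit we obtain a maximum point of $k$ at which $dk\neq0$,
which is absurd.

Thus $\lambda=0$, $k=0$ and $\dv\theta=0$, and we finish as in \cite{mp2}.
The endomorphism $\n\theta$ preserves $T_2$ and is symmetric there, while
$\langle\n_\xi\theta,\xi\rangle=-|\theta|^2$. The Bochner formula gives
$0=\int_M\tr(\n\theta\circ\n\theta)\ge\int_M|\theta|^4$, so $\theta=0$.

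{\sc Case 2:} \emph{The rank is at least two.} By Theorem \ref{closed} and
\eqref{r12}, $M$ is covered by connected product charts on which
$$g=\sigma^{-2}(g_1+g_2),\qquad\sigma=a+b,\qquad
\theta_1=\frac{da}\sigma,\qquad\theta_2=\frac{db}\sigma,$$
with $a\in C^\infty(M_1)$ and $b\in C^\infty(M_2)$. The function $\sigma$ is
locally unique up to a positive constant factor. From now on derivatives and
norms refer to $g_0=g_1+g_2$. The Einstein condition reads
\begin{equation}\label{ein}
\sigma^2\Ric^{g_0}+(n-2)\sigma\n d\sigma
=\big(\lambda-\sigma\tr\n d\sigma+(n-1)|d\sigma|^2\big)g_0 .
\end{equation}

We claim that the set $\Omega$ where both $\theta_1$ and $\theta_2$ are
non-zero is empty. Suppose it is not. In a chart meeting $\Omega$, both $a$
and $b$ are non-constant. As in \cite{cl,kr}, the trace-free parts of
\eqref{ein} on the two factors then give
$$\Ric^{g_1}=Pk_1g_1,\quad\Ric^{g_2}=Qk_2g_2,\quad
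\n da=\alpha g_1,\quad\n db=\beta g_2,$$
where $P=p-1$, $Q=q-1$, and where $d\alpha=-k_1da$, $d\beta=-k_2db$ by the
Ricci identity. A non-zero conformal vector field does not vanish on an open
set, so $\Omega$ is dense in this chart. By connectedness, every chart meets
$\Omega$. Equation \eqref{ein} also gives
$$\sigma(Pk_1-Qk_2)=(n-2)(\beta-\alpha),$$
and by differentiation
\begin{equation}\label{kk}
P\sigma\,dk_1=Q(k_1+k_2)\,da,\qquad Q\sigma\,dk_2=P(k_1+k_2)\,db .
\end{equation}
Hence $k_1+k_2$ satisfies a linear homogeneous first order equation, and it
vanishes either everywhere or nowhere.

Assume first that $k_1+k_2=0$. Then $k_1$ is constant in each chart, and its
sign does not depend on the chart. The function $|da|^2=|\theta_1|_g^2$ is
defined on all of $M$, and $d|da|^2=2\alpha\,da$. At a maximum point we have
$\alpha=0$, and the Hessian is $-2k_1da^2$. Thus $k_1\ge0$, and likewise
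$k_2\ge0$. So $k_1=k_2=0$, and $\alpha=\beta$ is constant in each chart. It
vanishes at one point, hence everywhere. Then $\n d\sigma=0$ and
$\dv_g\theta=-(n-1)|\theta|_g^2$. Integration gives $\theta=0$, a
contradiction.

Assume now that $k_1+k_2$ has no zeros (compare \cite{kr,le}). By \eqref{kk}
and Schur's lemma, $p=q=2$, and then $(k_1+k_2)/\sigma$ is constant. We fix
the constant factor in $\sigma$ by requiring that $k_1+k_2=\pm\sigma$. By
\eqref{kk} we may then take $a=\pm k_1$. In this way $g_0$ and $a$ are
globally defined. By the de Rham theorem, the universal cover of $(M,g_0)$
is a product of two complete surfaces, and $a$ attains its maximum and its
minimum on the first one. By Proposition \ref{tashiro} this surface is a
sphere. The Kazdan-Warner identity \cite{kw} states that $\int X(k_1)=0$ for
every conformal vector field $X$ on it. For $X=\n a$ it gives $da=0$, again
a contradiction.

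So $\Omega$ is empty. In each chart $a$ or $b$ is therefore constant, and
$\theta_1$ is closed. Theorem \ref{mp} shows that $\sigma$ can be chosen
globally and is constant along, say, $T_2$. The de Rham theorem applied to
$g_0$ gives the warped product decomposition.

The assertion for $\lambda\le0$ follows by the argument of \cite{kk}.
Restricting \eqref{ein} to $T_2$, we get $\Ric^{g_2}=\mu g_2$ with
$$\lambda=\mu\sigma^2+\sigma\tr\n d\sigma-(n-1)|d\sigma|^2 .$$
Here $\mu$ is constant along both $T_1$ and $T_2$, hence constant. It
follows that $\mu\min\sigma^2\le\lambda\le\mu\max\sigma^2$. If
$\lambda\le0$, then either $\sigma$ is constant or $\mu=\lambda=0$. In the
latter case, integrating the equation shows that $\sigma$ is constant as
well.
\end{proof}

\noindent{\bf Remark.} For $\lambda>0$ one cannot conclude that $\theta=0$.
B\"ohm's inhomogeneous Einstein metrics on $S^3\times S^2$ \cite{bo} are
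warped products with non-constant warping function.

\section{Conformally nearly K\"ahler products}\label{nk}

Let $(M^6,g,J)$ be a strict nearly K\"ahler manifold. It is Einstein with
positive scalar curvature \cite{gr}, and we normalize it by $\Ric=5g$. We
need two known facts.

First, the Riemannian cone over $M$ has holonomy contained in $G_2$
\cite{ba}, and its curvature is given by the Weyl tensor $W$ of $g$. So
every endomorphism $W(X,Y)$ belongs to $\mathfrak{su}_3$. It commutes with
$J$, and it vanishes as soon as its real rank is at most $2$. In particular
the common kernel $\ker W$ of these endomorphisms is $J$-invariant, and has
dimension at most $2$ wherever $W\neq0$.

Second, $M$ has no $4$-dimensional almost complex submanifold. Indeed, if
$X,JX,Y,JY$ are orthonormal, the value of the Nijenhuis tensor on $(X,Y)$ is
a non-zero multiple of $J(\n_XJ)Y$. This vector is non-zero and orthogonal
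to the four given ones \cite{gr}.

\begin{theorem}\label{sine}
Let $(M^6,g,J)$ be a strict nearly K\"ahler manifold of non-constant
curvature, not necessarily complete. Then every conformal product structure
on $(M,g)$ has rank one. If $T_1$ is its line field, then near every point
$$g=ds^2+\sin^2s\;h,\qquad T_1=\RM\,\pa_s,$$
where $h$ is a Sasaki-Einstein metric in dimension $5$.
\end{theorem}

\begin{proof}
Suppose first that $2\le p\le q$. By Theorem \ref{closed}, $W$ is locally
the Weyl tensor of a product metric $g_1+g_2$. Let $X\in T_1$ and $Y\in T_2$
be eigenvectors of the Schouten tensor of this metric. Up to sign, $W(X,Y)$
is $X\wedge Y$ times the sum of the two eigenvalues. It has rank at most
$2$, so it vanishes. The Schouten tensor is therefore a multiple of
$g_1-g_2$, and $W$ is the sum of two trace-free algebraic curvature tensors,
one on $T_1$ and one on $T_2$. Such tensors vanish in dimension at most $3$.
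Hence $(p,q)=(2,4)$, and $T_1=\ker W$ on the open set where $W\ne0$. On this
set the leaves of $T_2$ are almost complex, which is impossible.

So the rank is one. Let $\xi$ be a local unit section of $T_1$. By
\eqref{one}, each leaf of $T_2$ has constant mean curvature $k$, and the
Codazzi equation gives $W(X,Y)\xi=0$ for $X,Y\in T_2$. By pair symmetry,
$W(X,\xi)$ has the form $\xi\wedge X'$, so it vanishes. Thus $\xi\in\ker W$.
By the Gauss equation, the curvature tensor of a leaf is the sum of $W$ and
of the tensor of constant curvature $1+k^2$. In particular the leaves are
Einstein.

Fix a leaf $\{t\}\times M_2$ and rescale so that $\sigma_t=1$. On this leaf
$\theta_2=-d\ln L_t$, and \eqref{one} gives $\n dL_t=\nu h$. Hence
$$R^h(X,Y)\n L_t=X(\nu)Y-Y(\nu)X .$$
Contracting, we get $d\nu=-(1+k^2)dL_t$, and so $\n L_t\in\ker W$. Near a
point of the leaf where both $W$ and $\n L_t$ are non-zero, $\ker W$ would
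be spanned by $\xi$ and $\n L_t$. The level sets of $L_t$ in the leaf would
then be $4$-dimensional almost complex submanifolds. Consequently
$\theta_2=0$ on the dense set where $W\neq0$, hence everywhere.

It follows that $u$ and $\pa_tv=-ke^u$ depend only on $t$, so that locally
$g=ds^2+w(s)^2h$. Since $\xi\in\ker W$, the planes containing $\xi$ have
curvature $1$, which means that $w''=-w$. After translating $s$ and
multiplying $h$ by a constant, $w=\sin s$.

We conclude by the argument of \cite[Lemma 5.2]{mo}. Let $C$ be the cone
over $(M_2,h)$. The map $(r,s)\mapsto(r\cos s,r\sin s)$ identifies the cone
over our chart with an open subset of $\RM\times C$, which projects onto $C$
with connected fibres. So the holonomy of $C$ lies in the stabilizer of a
vector in $G_2$, which is $\mathrm{SU}_3$. This means that $h$ is
Sasaki-Einstein \cite{ba}.
\end{proof}

Conversely, every sine-cone over a $5$-dimensional Sasaki-Einstein manifold
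is locally nearly K\"ahler \cite{fimu,mo}. In terms of the Gray-Hervella
classes, we obtain the following extension of \cite[Theorem 5.1]{mo}.

\begin{corollary}
Let $M_1\times M_2$ be a $6$-dimensional Riemannian product, with
$1\le\dim M_1\le\dim M_2$. Suppose that it carries an almost Hermitian
structure of type $W_1+W_4$ which is not of type $W_4$. Then either the
product is conformally flat, or $\dim M_1=1$ and $M_2$ is homothetic to a
Sasaki-Einstein manifold. In particular, if $\dim M_1=1$, then $M_2$ has
constant curvature or is homothetic to a Sasaki-Einstein manifold.
\end{corollary}

\begin{proof}
By results of Butruille and of Cleyton and Ivanov (see
\cite[Theorem 4.1]{mo}), such a structure is globally conformal to a strict
nearly K\"ahler one. If the product is not conformally flat, Theorem
\ref{sine} shows that $\dim M_1=1$ and that the conformal factor is a
function on $M_1$. The last two paragraphs of its proof then apply to the
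whole of $M_2$. Finally, a cylinder is conformally flat only if its base has
constant curvature.
\end{proof}

\noindent{\bf Remark.} Without compactness, the constant curvature
alternative cannot be dropped. The cylinders over $\RM^5$ and over the
hyperbolic space $H^5$ admit conformal immersions into $S^6$. They therefore
carry structures of type $W_1+W_4$ which are not of type $W_4$.

\end{document}
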